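\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main-theorem}{Main Theorem}
\newtheorem*{main-theorem'}{Main Theorem$'$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\G{\mathcal G}
\def\C{\mathcal C}
\def\PP{\mathcal P}
\def\HH{\mathcal H}
\def\eps{\epsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title{Sharp Non-concentration near an Unstable Closed Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(h)$ be a self-adjoint semiclassical operator, and let $\gamma$ be a closed orbit of the classical flow with largest Floquet exponent $\lambda$. We prove that the logarithmic non-concentration estimate near $\gamma$ holds if and only if $\lambda>0$, with no nondegeneracy or nonresonance assumption. The best constant in front of $h^{-1}\log(1/h)\|(P-z)u\|$ is $1/(\pi\lambda)$. When $\lambda>0$, asymptotically at most the fraction $1-2\delta$ of the mass of an eigenfunction lies within phase space distance $h^\delta$ of $\gamma$.

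The non-concentration estimate extends to partially hyperbolic invariant sets of negative pressure, and to orbits which reflect transversally off a boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of Results}
We begin with the case of the Laplacian. Let $(X,g)$ be a closed Riemannian manifold and suppose
\[
-\Delta_g u=h^{-2}u,\qquad \|u\|_{L^2(X)}=1 .
\]
Let $\gamma$ be a closed geodesic whose linearized Poincar\'e map has an eigenvalue off the unit circle. Nothing is assumed about the other eigenvalues. We show that if $Y\subset X$ is a small neighbourhood of $\gamma$, then
\begin{equation}\label{lap}
\int_{X\setminus Y}|u|^2\,dx\ge \frac{c}{\log(1/h)},\qquad h\to0 .
\end{equation}
We also show that the part of $u$ lying within distance $h^\delta$ of $\gamma$ in phase space, $0<\delta<1/2$, has mass at most $1-2\delta+o(1)$. This bound does not depend on the dimension or on the strength of the instability.

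For the general results, let $X$ be a compact manifold of dimension $n\ge2$. It has no boundary until \S\ref{s:bdry}. Let $P=P(h)\in\Psi_h^m(X)$, $m\ge1$, be self-adjoint. We assume its principal symbol $p$ is independent of $h$ and satisfies $p\ge\langle\xi\rangle^m/C$ for large $|\xi|$. We write
\[
\Phi_t=\exp tH_p,\qquad U(t)=e^{-itP/h},\qquad L=\log(1/h).
\]
Let $\gamma\subset\{p=0\}$ be a nonconstant closed orbit with period $T_\gamma$ and Poincar\'e map $S$. Its largest Floquet exponent is
\[
\lambda=T_\gamma^{-1}\log\big(\text{spectral radius of } dS(0)\big)\ge0 .
\]

\begin{main-theorem}
Let $\eps>0$.

(i) Suppose $\lambda>0$. There are a neighbourhood $\U$ of $\gamma$ and a constant $C$ such that, for any $A\in\Psi_h^0(X)$ with principal symbol supported in $\U$,
\begin{equation}\label{main}
\|u\|\le \frac{1+\eps}{\pi\lambda}\,\frac{\log(1/h)}{h}\,\|(P-z)u\|+C\sqrt{\log(1/h)}\,\|(I-A)u\|
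\end{equation}
for all $0<h<h_0(A)$, all $z\in\R$ and all $u$ in the domain of $P$.

(ii) Suppose $\lambda\ge0$, and let $A\in\Psi^0_h(X)$ have principal symbol $1$ near $\gamma$. There are real numbers $z(h)=\O(h)$ and functions $u(h)$ with $\|u\|=1$ such that, for small $h$,
\[
\|(P-z)u\|\le(\pi\lambda+\eps)\frac{h}{\log(1/h)},\qquad \|(I-A)u\|=\O(h^{1/2}).
\]
\end{main-theorem}

Thus an estimate of the form \eqref{main} holds, with some constants, exactly when $\lambda>0$, and $1/(\pi\lambda)$ cannot be lowered for any orbit. The factor $\sqrt{L}$ in the second term cannot be lowered in general either. Indeed, Colin de Verdi\`ere and Parisse \cite{CVP} found eigenfunctions on surfaces of revolution with mass $\O(1/L)$ away from a hyperbolic orbit.

For eigenfunctions we can also determine the constant in the lower bound $c/L$, at every distance from $\gamma$. Fix a Riemannian distance $d$ on $T^*X$.

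\begin{theorem}\label{t:tube}
Suppose $\lambda>0$ and let $\eps>0$. There is $\varrho_0>0$ with the following property. Let $\|u(h)\|=1$ and $\|(P-z(h))u\|=o(h/L)$, with $z(h)$ real. Let $0<\delta<1/2$ and $h^\delta\le\varrho(h)\le\varrho_0$. If $a\in S_\delta$ satisfies $0\le a\le1$ and is supported in $\{d(\cdot,\gamma)\le\varrho\}$, then for small $h$
\[
\operatorname{Re}\big\langle(I-\Op_h(a))u,u\big\rangle\ge(2-\eps)\frac{\log(1/\varrho)}{\log(1/h)} .
\]
\end{theorem}

Taking $\varrho=h^\delta$ gives the bound $1-2\delta+o(1)$ stated above. This is the proportion that occurs in the separable examples; see \cite{CVP} and Toth--Zelditch \cite{TZ}.

Part (i) of the Main Theorem is a special case of a result about invariant sets. We call a compact invariant set $K$ \emph{partially hyperbolic with rate} $\mu>0$ if it carries a continuous invariant splitting $T_K(T^*X)=E^u\oplus E^c\oplus E^s$, with $k=\dim E^u\geq1$, such that
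\begin{gather*}
s(\rho,t):=\max\big(\|d\Phi_t|_{E^s(\rho)}\|,\ \|(d\Phi_t|_{E^u(\rho)})^{-1}\|\big),\\
c(\rho,t):=\max\big(1,\ \|d\Phi_t|_{E^c(\rho)}\|,\ \|(d\Phi_t|_{E^c(\rho)})^{-1}\|\big)
\end{gather*}
satisfy, for all $\rho\in K$ and $t\ge0$,
\begin{equation}\label{PH}
s(\rho,t)\le Ce^{-\mu t},\qquad s(\rho,t)\,c(\rho,t)\le Ce^{-t/C}.
\end{equation}
Let $J_t(\rho)=|\det d\Phi_t|_{E^u(\rho)}|$ and define the pressure
\[
\PP=\lim_{\delta\to0}\limsup_{t\to\infty}\frac1t\log\sup_{\mathcal S}\sum_{y\in\mathcal S}J_t(y)^{-1/2},
\]
where $\mathcal S$ runs over the $(t,\delta)$-separated subsets of $K$. The topological entropy $\HH\ge\PP$ is defined in the same way with $J_t$ replaced by $1$.

\begin{theorem}\label{t:sets}
Suppose $K$ is partially hyperbolic with rate $\mu$, and $\PP<0$. Then part (i) of the Main Theorem holds with $\gamma$ replaced by $K$ and $\lambda$ replaced by
\[
\lambda_K=\frac{\mu\,|\PP|}{\HH+|\PP|}.
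\]
In particular it holds with $\lambda_K=\mu$ for every partially hyperbolic set of zero entropy.
\end{theorem}

\begin{remark}
We do not know whether $\lambda_K$ is optimal when $\HH>0$. Also, $\PP$ counts entropy in the central directions, so Theorem \ref{t:sets} does not cover all normally hyperbolic sets. Transversal reflections are treated in \S\ref{s:bdry}, but glancing orbits are not.
\end{remark}

The Main Theorem sharpens that of Christianson \cite{Ch2}. There $dS(0)$ is assumed nondegenerate, its eigenvalues of modulus one are assumed nonresonant, and the constants are not specified. Hyperbolic orbits had been treated by Burq--Zworski \cite{BZ} and in \cite{Ch1}. The arXiv version of \cite{Ch2} states the estimate with $C\sqrt L/h$ in the first term. That form cannot hold, as one sees by applying part (ii) to the operator $P-z(h)$.

For a hyperbolic orbit on a surface, quasimodes as in (ii) were constructed by Eswarathasan--Nonnenmacher \cite[Proposition 1.9]{EN}, following Vergini--Schneider \cite{VS}. Part (i) shows that their constant $\pi\lambda$ is optimal. Logarithmic resolvent bounds are known for normally hyperbolic trapped sets \cite{WZ,NZ2,Dy}. These works assume that the trapped set is a symplectic submanifold, and they do not give the constant in \eqref{main}. For uniformly hyperbolic sets, the pressure condition comes from Nonnenmacher--Zworski \cite{NZ1}, which builds on Anantharaman \cite{An}, and non-concentration near such sets is studied by Rivi\`ere \cite{Ri}. Blair \cite{Bl} has recently bounded the mass in tubes of width $h^{1/2}$ under partial hyperbolicity.

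Our proof uses neither normal forms nor invariant manifolds. It rests on a bound for the time a quantum state can spend near $K$.

\begin{theorem}\label{t:decay}
Let $K$ be as in Theorem \ref{t:sets}, and let $\eps,T_0>0$. For every sufficiently large $t_1$ there is $\chi\in\Psi_h^0(X)$, with $0\le\chi\le I$ and principal symbol $1$ near $K$, such that for small $h$
\[
\|(U(t_1)\chi)^N\|\le h^{-(\HH-\PP)/\mu-\eps}\,e^{\PP Nt_1},\qquad 0\le Nt_1\le T_0L .
\]
\end{theorem}

So the time in question is at most about $L/\lambda_K$. The idea is that a state which survives for slightly longer than $L/\mu$ must, halfway through, lie within about $h^{1/2}$ of the central directions. There the dynamics can be linearized, and the uncertainty principle gives decay. A Hilbert space argument based on Wirtinger's inequality then turns a survival time $T$ into the constant $T/\pi$.

\subsection{Examples}
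Suppose the metric near the geodesic $y=z=0$ is
\[
\cosh^2y\;w(z)^2dx^2+dy^2+dz^2,\qquad x\in\R/\mathbb Z,\quad w(0)=1,\quad w'(0)=0,
\]
and let $P=-(h^2\Delta_g+1)/2$. The example in \cite{Ch2} is of this form. The Jacobi equations are $\ddot y=y$ and $\ddot z=w''(0)z$, so $\lambda=1$ whenever $w''(0)\le1$. This includes the degenerate case $w''(0)=0$ and all resonant cases. The best constant is $1/\pi$ for all of these, and for any other metric with the same $2$-jet along the geodesic.

Theorem \ref{t:sets} applies to partially hyperbolic invariant tori carrying a linear flow, with no Diophantine condition. On a compact hyperbolic manifold, with $P$ as above, it applies to every compact invariant $K\subset S^*X$ with $\HH<(n-1)/2$, and gives $\lambda_K=1-2\HH/(n-1)$.

\subsection{Organization}
In \S\ref{s:prelim} we set up a phase space representation of the propagator. \S\ref{s:model} treats linear maps, and \S\ref{s:lin} contains the classical and quantum linearization lemmas. Theorem \ref{t:decay} is proved in \S\ref{s:decay}. Theorem \ref{t:sets} and part (i) of the Main Theorem follow in \S\ref{s:main}. Part (ii) is proved in \S\ref{s:quasi} and Theorem \ref{t:tube} in \S\ref{s:tube}. Boundaries are considered in \S\ref{s:bdry}.

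\section{Preliminaries}\label{s:prelim}

We use the semiclassical calculus of \cite{Zw}, acting on half-densities. The class $S_\delta$ consists of symbols with $\partial^\alpha a=\O(h^{-\delta|\alpha|})$. The symplectic form is $\omega$, and $q^w$ is the Weyl quantization on $\R^n$. Operator remainders are measured in the $L^2$ norm. Since $p$ is proper, all of the dynamics takes place in a fixed compact invariant set.

\subsection{Coherent States and $h$-Fourier Integral Operators}
For $\zeta=(x,\xi)\in\R^{2n}$ let
\[
\varphi_\zeta(y)=(\pi h)^{-n/4}e^{i\xi\cdot(y-x)/h-|y-x|^2/2h},\qquad \B u(\zeta)=(2\pi h)^{-n/2}\langle u,\varphi_\zeta\rangle .
\]
The map $\B:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry. Rescaling by $h^{1/2}$ about $\zeta$ gives
\begin{equation}\label{resc}
\|q^w\varphi_\zeta\|\le C\Big(|q(\zeta)|+h^{1/2}|dq(\zeta)|+h\max_{2\le|\alpha|\le C}\|\partial^\alpha q\|_\infty\Big).
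\end{equation}
It also gives $(q^w)^j\varphi_\zeta=\O(h^{j/2})$ when $q(\zeta)=0$ and $q$ lies in a bounded subset of $S(1)$.

Each affine symplectic map $g$ has a unitary quantization $\G$, with $\G^{-1}q^w\G=(q\circ g)^w$. If $g$ is also an isometry, then $\G\varphi_\zeta$ is a unimodular multiple of $\varphi_{g(\zeta)}$.

By an FIO we mean a compactly microlocalized $h$-Fourier integral operator $T$ of order $0$, associated to a local symplectomorphism $\kappa$. Egorov's theorem is used in the following form. Let $f$ be linear or compactly supported, and let $\tilde f\in C_c^\infty$ equal $f\circ\kappa$ near the initial projection of $\WF'(T)$. Then
\begin{equation}\label{eg}
f^wT=T\tilde f^w+hT_1,
\end{equation}
where $T_1$ is an FIO of the same kind, with $\WF'(T_1)\subset\WF'(T)$.

\begin{lemma}\label{l:ker}
For $\zeta$ in a compact subset of the domain of $\kappa$, and for every $j$,
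\[
|\langle T\varphi_\zeta,\varphi_{\zeta'}\rangle|\le C_j\big\langle h^{-1/2}(\zeta'-\kappa(\zeta))\big\rangle^{-j}.
\]
\end{lemma}

\begin{proof}
Let $f=x_l-i\xi_l$, with $\tilde f=f\circ\kappa$ near the compact set as well, and put $\alpha=f(\kappa(\zeta))$. Iterating \eqref{eg} gives
\[
(f^w-\alpha)^jT\varphi_\zeta=\sum_{i=0}^j\binom ji h^iT_i(\tilde f^w-\alpha)^{j-i}\varphi_\zeta=\O(h^{j/2}),
\]
where the $T_i$ are FIOs. Since $\varphi_{\zeta'}$ is an eigenfunction of $(f^w)^*$, pairing the left side with it gives $(f(\zeta')-\alpha)^j\langle T\varphi_\zeta,\varphi_{\zeta'}\rangle$. Now let $l=1,\dots,n$.
\end{proof}

\subsection{The Localized Propagator}\label{s:F}
Fix $t_1>0$ and write $U=U(t_1)$, $\Phi=\Phi_{t_1}$. Let $\U_1$ be a bounded neighbourhood of a compact invariant set $K$. Cover $K$ by finitely many symplectic charts $\kappa_a:O_a\to\R^{2n}$ induced by coordinates on $X$. Choose real $f_a\in C_c^\infty(O_a\cap\U_1)$ such that $\chi_0=\sum f_a^2\le1$, with $\chi_0=1$ on an open neighbourhood $\U$ of $K$.

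Let $F_a:L^2(X)\to L^2(\R^n)$ be $\Op_h(f_a)$ followed by the change of coordinates, and let $F=(F_a)_a$. By the sharp G\aa rding inequality $\|F\|\le1+\O(h)$. Dividing by $\max(1,\|F\|)$, we may assume $\|F\|\le1$. Set
\[
\chi=F^*F,\qquad M=FUF^*,\qquad \W=\B F,\qquad \T=\W U\W^*,
\]
where $\B$ acts on each component. Then $\chi=\W^*\W$ has principal symbol $\chi_0$, and
\[
(U\chi)^{N+1}=UF^*M^NF,\qquad \T^N=\B M^N\B^* .
\]

Choose open sets $\Omega_a$ with $\kappa_a(\supp f_a)\subset\Omega_a\Subset\kappa_a(O_a\cap\U_1)$. Let $\Omega$ be their disjoint union, and let $\varpi:\Omega\to T^*X$ be given by the maps $\kappa_a^{-1}$. Then $\W=\one_\Omega\W+\O(h^\infty)$. A function $f$ on $T^*X$ will act on the target space of $\W$ as multiplication by $\one_\Omega\cdot f\circ\varpi$. We record three standard facts.

\smallskip
\noindent(P1) $F_bU(t)F_a^*$ is an FIO associated to $\kappa_b\Phi_t\kappa_a^{-1}$.

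\noindent(P2) $(I-\chi)A=\O(h)$ if the principal symbol of $A$ is supported in $\U$.

\noindent(P3) If $Z$ is compact and $A$ has principal symbol $1$ near $\Phi_t(Z)$, then $(I-A)U(t)\W^*\one_Z=\O(h)$, locally uniformly in $t$.
\smallskip

By (P1) and Lemma \ref{l:ker}, the kernel of $\T$ on $\Omega\times\Omega$ satisfies
\begin{equation}\label{kernel}
|\T(\zeta',\zeta)|\le C_jh^{-n}\big\langle h^{-1/2}d(\varpi\zeta',\Phi\varpi\zeta)\big\rangle^{-j}.
\end{equation}
For small $\theta>0$ put $r=h^{1/2-\theta}$. Let $\T_0$ be obtained by restricting this kernel to the pairs in $\Omega\times\Omega$ with $d(\varpi\zeta',\Phi\varpi\zeta)<r$. Then
\begin{equation}\label{T0}
\T^j=\T_0^j+\O(h^\infty)\qquad\text{for } 0\le j\le CL .
\end{equation}

Finally, choose $\Theta_a\in C_c^\infty(\kappa_a(O_a);[0,1])$ equal to $1$ near $\overline{\Omega_a}$. Let $\Op'(f)$ be the diagonal matrix with entries $(\Theta_a\cdot f\circ\kappa_a^{-1})^w$. By \eqref{eg}, the operator $\Op'(f)M-M\Op'(f\circ\Phi)$ has norm at most $Ch$ times a finite order $C^l$ norm of $f$. Since $\|M\|\le1$, iteration gives, for each fixed $f\in C_c^\infty$,
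\begin{equation}\label{eglong}
\|\Op'(f)M^j-M^j\Op'(f\circ\Phi^j)\|\le Che^{Cj}.
\end{equation}

\section{The Model Case}\label{s:model}

The quantization of $(x,\xi)\mapsto(Jx,\xi/J)$ on $T^*\R$ maps states with $|\xi|\le\varrho$ into the region $|x|\le\varrho$ with norm $\O(\varrho/\sqrt{hJ})$. We need a version of this for an arbitrary affine symplectic map. For an isotropic $k$-plane $\Pi\subset\R^{2n}$ define the slab
\[
Y(\zeta_0,\Pi,\varrho)=\{\zeta:\ |\omega(\zeta-\zeta_0,e)|\le\varrho|e|\ \text{ for all }e\in\Pi\}.
\]

\begin{lemma}\label{l:unc}
Let $Y=Y(\zeta_0,\Pi,\varrho)$ and $Y'=Y(\zeta_0',\Pi',\varrho)$, with $\varrho\ge h^{1/2-\theta}$. Let $(e_i)$ and $(e_j')$ be orthonormal bases of $\Pi$ and $\Pi'$. Suppose $\G$ quantizes an affine symplectic map $g$, and $\Delta=|\det(\omega(dg\,e_i,e_j'))|>0$. Then, uniformly in these data,
\[
\|\one_{Y'}\B\G\B^*\one_Y\|\le C\varrho^kh^{-k/2}\Delta^{-1/2}+\O(h^\infty).
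\]
\end{lemma}

\begin{proof}
The operators $\omega(\cdot-\zeta_0,e_i)^w$ commute. Let $E$ be their joint spectral projector for $[-2\varrho,2\varrho]^k$, and define $E'$ similarly. An isometric affine symplectic map turns these operators into $x_1,\dots,x_k$. The Gaussian decay of $\varphi_\zeta$ then gives $(I-E)\B^*\one_Y=\O(h^\infty)$, and likewise for $E'$. It remains to bound $\|\G^{-1}E'\G E\|$.

Consider the two families of affine functions $\omega(\zeta-\zeta_0,e_i)$ and $\omega(g\zeta-\zeta_0',e_j')$. Each family Poisson commutes, and the matrix of mutual brackets has determinant $\pm\Delta$. In suitable affine symplectic coordinates they therefore become $\xi'=(\xi_1,\dots,\xi_k)$ and $Bx'$, where $|\det B|=\Delta$. Our operator becomes
\[
\one_{[-2\varrho,2\varrho]^k}(Bx')\,\one_{[-2\varrho,2\varrho]^k}(hD_{x'}),
\]
tensored with the identity. Its Hilbert--Schmidt norm on $L^2(\R^k)$ is $(2\pi h)^{-k/2}(4\varrho)^k\Delta^{-1/2}$.
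\end{proof}

\section{The Linearization}\label{s:lin}

In this section and the next, $K$, $\eps$ and $T_0$ are as in Theorem \ref{t:decay}. Parameters are chosen in the following order: a large time $t_1$; a small radius $\delta_0$; a large integer $n_0$; the neighbourhood $\U_1$ and the operator $F$; and small numbers $\sigma\gg\eta\gg\theta$. Unless we say otherwise, constants may depend on $t_1$, $\delta_0$, $n_0$ and $F$. We use the scales
\[
r=h^{1/2-\theta},\qquad R=h^{1/2-\sigma},\qquad R'=h^{1/2-2\sigma},\qquad \tau=n_0\lceil\eta L/n_0\rceil .
\]
We take $\eta$ so small that each of the finitely many factors $e^{C\tau}$ below is at most $h^{-\sigma/4}$, and we take $\theta\le\sigma/4$. Thus $re^{C\tau}=o(R)$ and $Re^{C\tau}=o(R')$.

\subsection{Adapted Charts}
Since $\omega$ is invariant, \eqref{PH} shows that $E^u$ and $E^s$ are isotropic and $\omega$-orthogonal to $E^c$. In particular $\dim E^s=k$. For $y\in K$ choose a symplectic chart $\kappa_y$ with $\kappa_y(y)=0$ which takes $E^u(y)$, $E^s(y)$, $E^c(y)$ to the coordinate subspaces of $x'$, $\xi'$, $(x'',\xi'')$. These charts can be taken with uniform bounds, independent of $t_1$. In them we write $v=v^u+v^c+v^s$, $v^{cs}=v^c+v^s$ and $v^{cu}=v^c+v^u$.

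Suppose $y,y'\in K$ and $d(\Phi y,y')\le C\delta_0$. The splitting is continuous. So on the ball of radius $C\delta_0$, the differential of $\kappa_{y'}\Phi\kappa_y^{-1}$ is within $\eps_0$ of a block diagonal matrix $D=D^u\oplus D^c\oplus D^s$, where $\eps_0\to0$ as $\delta_0\to0$ for fixed $t_1$. Moreover
\[
\|(D^u)^{-1}\|,\ \|D^s\|\le s,\qquad \|(D^c)^{\pm1}\|\le c,\qquad |\det D^u|\ge J_{t_1}(y)/C_0,
\]
where $s=C_0s(y,t_1)$, $c=C_0c(y,t_1)$, and $C_0\ge1$ is independent of $t_1$. We take $t_1$ so large that
\begin{equation}\label{t1}
(2s)^{-1}\ge\alpha:=e^{\mu t_1/(1+\eps)}\ge2,\qquad 8sc\le1,\qquad 2C_0\le e^{\eps t_1}.
\end{equation}

Let $\C^u=\{|v^{cs}|\le\beta|v^u|\}$ and $\C^s=\{|v^{cu}|\le\beta|v^s|\}$. Choose $\beta$, and then $\delta_0$, so small that the following hold for every matrix $A$ with $\|A-D\|\le\eps_0$.

\smallskip
\noindent(a) $A\C^u\subset\C^u$ and $A^{-1}\C^s\subset\C^s$.

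\noindent(b) $|Ae|\le2s|e|$ for $e\in\C^s$, and $|A^{-1}e|\le2s|e|$ for $e\in\C^u$.

\noindent(c) The Jacobian of $A$ on any $k$-plane in $\C^u$ is at least $e^{-\eps t_1}J_{t_1}(y)$.

\noindent(d) In orthonormal bases, $\omega$ pairs any $k$-plane in $\C^u$ with any $k$-plane in $\C^s$ with determinant of modulus at least $1/2$.

\subsection{Geometry of Pseudo-orbits}
Fix a sequence $y_0,\dots,y_N\in K$. A \emph{chain} following it is a sequence $\rho_0,\dots,\rho_N$ with
\[
d(\rho_j,y_j)<3\delta_0,\qquad d(\Phi\rho_j,\rho_{j+1})<r .
\]
If a chain exists, then $d(\Phi y_j,y_{j+1})\le C\delta_0$. The preceding discussion then applies to $g_j=\kappa_{y_{j+1}}\Phi\kappa_{y_j}^{-1}$, with data $D_j,s_j,c_j$. Let $Z_j$ be the open set of $j$-th points of chains, and let
\[
n_1=\lceil(1+2\eps)L/(2\mu t_1)\rceil .
\]
The next lemma says that for intermediate $j$ the set $Z_j$ is flat, at scale $R'$ and up to an error $\O(r)$.

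\begin{lemma}\label{l:flat}
Let $n_1\le j\le N-n_1$ and $\rho\in Z_j$. There are isotropic $k$-planes $\Pi^u\subset\C^u$ and $\Pi^s\subset\C^s$ such that, for all $\rho'\in Z_j$ with $d(\rho,\rho')\le R'$,
\[
|\omega(\kappa_{y_j}\rho'-\kappa_{y_j}\rho,\,e)|\le Cr|e|,\qquad e\in\Pi^u\cup\Pi^s .
\]
\end{lemma}

\begin{proof}
We construct $\Pi^s$; reversing time gives $\Pi^u$. Fix a chain through $\rho$, with coordinates $z_i=\kappa_{y_i}\rho_i$. Let $z_i+v_i$ be the coordinates of a chain through $\rho'$. By the mean value theorem,
\begin{equation}\label{mvt}
|v_{i+1}-D_iv_i|\le\eps_0|v_i|+Cr .
\end{equation}

Put $q_i=|v_i^u|-|v_i^{cs}|$. If $q_i\ge0$, then $|v_i|\le2|v_i^u|$. For small $\eps_0$, \eqref{mvt} and \eqref{t1} give
\[
q_{i+1}\ge(s_i^{-1}-4\eps_0)|v_i^u|-c_i|v_i^{cs}|-Cr\ge\alpha q_i-Cr .
\]
As $\alpha\ge2$, once $q_i-Cr$ is positive it grows by a factor of at least $\alpha$ at each step. But $q_N$ is bounded, so $q_i\le Cr+C\alpha^{-(N-i)}$.

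Let $l=\lceil2\sigma L/\log2\rceil$. If $\sigma$ is small, then $\alpha^{-(N-i)}\le h^{1/2}$ for $j\le i\le j+l$. For these $i$ we get $|v_i|\le2|v_i^{cs}|+Cr$, and then \eqref{mvt} gives $|v^{cs}_{i+1}|\le2c_i|v_i^{cs}|+Cr$. Consequently
\begin{equation}\label{growth}
|v_i|\le CR'\prod_{j\le i'<i}2c_{i'},\qquad j\le i\le j+l .
\end{equation}
For small $\sigma$ the right side is at most $h^{1/4}$. Taylor's formula therefore gives $v_{i+1}=A_iv_i+\O(r)$, where $A_i=dg_i(z_i)$ is symplectic and does not depend on $\rho'$.

Let $\Pi^s$ be the preimage of the $\xi'$-subspace under $A_{j+l-1}\cdots A_j$. It is isotropic, and it lies in $\C^s$ by (a). Take a unit vector $e_j\in\Pi^s$ and set $e_{i+1}=A_ie_i$. By (a) and (b), $|e_{i+1}|\le2s_i|e_i|$. Also
\[
\omega(v_{i+1},e_{i+1})=\omega(v_i,e_i)+\O(r|e_{i+1}|).
\]
Summing, and using \eqref{growth} and $4s_ic_i\le1/2$, we obtain
\[
|\omega(v_j,e_j)|\le|v_{j+l}||e_{j+l}|+Cr\le CR'2^{-l}+Cr\le Cr. \qedhere
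\]
\end{proof}

\subsection{Linearization of the Propagator}
For short logarithmic times the propagator is approximately metaplectic on small balls. This idea is familiar from Combescure--Robert \cite{CR} and Faure--Tsujii \cite{FT}; see also \cite{Ta}. The version we need follows from \eqref{eglong}.

\begin{lemma}\label{l:lin}
Let $T$ be the $(b,a)$ entry of $M^\tau$. Suppose that $\zeta_0\in\Omega_a$, and that $\Phi^\tau\varpi\zeta_0$ is within $R'$ of $\varpi(\Omega_b)$. Let $g$ be the affine approximation to $\kappa_b\Phi^\tau\kappa_a^{-1}$ at $\zeta_0$, with quantization $\G$, and let $Q=\{|\zeta-\zeta_0|\le CR\}$. Then there is a number $c$ with $|c|\le1$ such that
\[
\|(T-c\,\G)\B^*\one_Q\|\le h^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a coordinate function on $\R^{2n}$. Apply \eqref{eglong} to a function $f\in C_c^\infty(O_b)$ with $f\circ\kappa_b^{-1}=\ell$ near $\supp\Theta_b$. This gives
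\[
\ell^wT=T\tilde\ell^w+\O(he^{C\tau}).
\]
Here $\tilde\ell$ has the same $1$-jet at $\zeta_0$ as $\ell\circ g$, and its derivatives of order $i$ are $\O(e^{C_i\tau})$. By \eqref{resc}, $(\tilde\ell-\ell\circ g)^w\varphi_\zeta=\O(e^{C\tau}R^2)$ for $\zeta\in Q$.

Put $\tilde T=\G^{-1}T$. We have shown that $[(\ell\circ g)^w,\tilde T]\varphi_\zeta=\O(e^{C\tau}R^2)$. Since $\|dg^{-1}\|\le Ce^{C\tau}$, it follows that
\begin{equation}\label{comm}
\|[\ell^w,\tilde T]\varphi_\zeta\|\le Ce^{C\tau}R^2,\qquad\zeta\in Q,
\end{equation}
for every linear form $\ell$ of norm one.

The annihilation operators $a_i$ of $\varphi_{\zeta_0}$ satisfy
\[
\sum_i\|a_iv\|^2\ge2h\|v-\langle v,\varphi_{\zeta_0}\rangle\varphi_{\zeta_0}\|^2 .
\]
So \eqref{comm} gives $(\tilde T-c)\varphi_{\zeta_0}=\O(e^{C\tau}R^2h^{-1/2})$, where $c=\langle\tilde T\varphi_{\zeta_0},\varphi_{\zeta_0}\rangle$.

For $\zeta\in Q$, let $W_t=e^{it\ell^w/h}$ quantize translation by $t(\zeta-\zeta_0)$, where $\ell$ is now a linear form of norm $\O(R)$. By \eqref{comm}, $\partial_t(W_{-t}\tilde TW_t\varphi_{\zeta_0})=\O(e^{C\tau}R^3/h)$ for $0\le t\le1$. Hence $(\tilde T-c)\varphi_\zeta=\O(e^{C\tau}R^3/h)$. The Hilbert--Schmidt norm of $(\tilde T-c)\B^*\one_Q$ is therefore at most
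\[
Ce^{C\tau}\frac{R^3}{h}\Big(\frac{R^2}{h}\Big)^{n/2}\le Ch^{1/2-(n+4)\sigma}\le h^{1/4}. \qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{t:decay}}\label{s:decay}

It suffices to bound $\|M^N\|=\|\T^N\|$. We may assume $\tau$ divides $N$, since $\|M\|\le1$ and discarding fewer than $\tau$ steps changes the claimed bound by a factor $h^{-C\eta}$.

\subsection{Step 1: Decomposition into words}
As in \cite{NZ1}, we use a cover which almost realizes the pressure. Let $d_{n_0}(\rho,\rho')=\max_{0\le i\le n_0}d(\Phi^i\rho,\Phi^i\rho')$, and let $\mathcal S\subset K$ be a maximal $\delta_0$-separated set for $d_{n_0}$. For large $n_0$,
\begin{equation}\label{press}
\#\mathcal S\le e^{(\HH+\eps)n_0t_1},\qquad \sum_{y\in\mathcal S}J_{n_0t_1}(y)^{-1/2}\le e^{(\PP+\eps)n_0t_1}.
\end{equation}
Let $\U_1\supset K$ be the union of the open $d_{n_0}$-balls of radius $2\delta_0$ centred on $\mathcal S$. Partition it into Borel sets $V_y$, each contained in the ball about $y$. Construct $F$ and $\chi$ as in \S\ref{s:F}.

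For a word $w=(w_i)_{0\le i<\tau/n_0}$ with letters in $\mathcal S$, put
\[
V_w=\bigcap_i\Phi^{-in_0}(V_{w_i}),\qquad J_w=\prod_iJ_{n_0t_1}(w_i).
\]
The kernel of $\T_0^N$ is an integral over sequences $\rho_0,\dots,\rho_N$ in $\varpi(\Omega)\Subset\U_1$ with $d(\Phi\rho_j,\rho_{j+1})<r$. Divide the time interval into blocks of length $\tau$. Within a block, the sequence stays within $re^{C\tau}=o(1)$ of the true orbit of its first point. That point therefore belongs to exactly one $V_w$, and so
\begin{equation}\label{words}
\T_0^N=\sum_{w^1,\dots,w^{N/\tau}}\T_0^\tau\one_{V_{w^{N/\tau}}}\cdots\T_0^\tau\one_{V_{w^1}} .
\end{equation}

Fix one term. Concatenate the orbit segments $y,\Phi y,\dots,\Phi^{n_0-1}y$ of its letters, and put $y_N=\Phi y_{N-1}$. This gives a sequence $y_0,\dots,y_N\in K$, and every sequence $(\rho_j)$ contributing to the term is a chain following it. We may thus insert the projectors $\one_{Z_j}$ at the ends of all blocks without changing the term.

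\subsection{Step 2: Estimation of one block}
Call the block $[j,j+\tau]$ \emph{inner} if it is contained in $[n_1,N-n_1]$. We claim that an inner block with word $w$ satisfies
\begin{equation}\label{block}
\|\one_{Z_{j+\tau}}\T_0^\tau\one_{Z_j\cap V_w}\|\le Ch^{-k\theta}e^{\eps t_1\tau/2}J_w^{-1/2}.
\end{equation}

Cut $\Omega$ into pieces $Q$ along a grid of cubes of side $R$. The range of $\T_0^\tau\one_Q$ is supported over the set
\[
Q^+=\{\rho':d(\Phi^{-\tau}\rho',\varpi Q)\le R\},
\]
because $re^{C\tau}=o(R)$. The sets $Q^+$ have bounded overlap. It is therefore enough to prove \eqref{block} with the input restricted to one piece $Q\subset\Omega_a$, and the output restricted to the part of one $\Omega_b$ lying over $Q^+$.

If the resulting operator is nonzero, choose $\rho\in Z_j\cap V_w\cap\varpi Q$ and $\rho'\in Z_{j+\tau}\cap Q^+\cap\varpi\Omega_b$. The set $Q^+$ contains $\Phi^\tau\rho$ and has diameter $o(R')$. Lemma \ref{l:flat} gives a plane $\Pi^u$ at $(\rho,j)$ and a plane $\Pi^s$ at $(\rho',j+\tau)$. On a ball of radius $R'$ a change of chart is affine symplectic up to $\O(R'^2)=\O(r)$. Hence, in the charts $\kappa_a$ and $\kappa_b$, the input and output are supported in slabs of width $Cr$ determined by the images of $\Pi^u$ and $\Pi^s$.

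By \eqref{T0} and Lemma \ref{l:lin} with $\zeta_0=\kappa_a\rho$, we may replace $\T_0^\tau$ by $c\,\B\G\B^*$, with an error $\O(h^{1/4})$. In the adapted charts, $d\Phi^\tau(\rho)$ is a product of $\tau$ matrices satisfying (a)--(c). So it maps $\Pi^u$ into $\C^u$ with Jacobian at least $e^{-\eps t_1\tau}J_w$. By (d), and since $d(\rho',\Phi^\tau\rho)=o(1)$, the determinant in Lemma \ref{l:unc} satisfies
\[
\Delta\ge C^{-1}e^{-\eps t_1\tau}J_w .
\]
That lemma now gives \eqref{block}. The error $\O(h^{1/4})$ is absorbed because $J_w\le e^{C\tau}\le h^{-\sigma/4}$.

\subsection{Step 3: Summation}
The blocks which are not inner have norm at most $2$. For small $\eta$ their total duration is
\[
t'\le(2n_1+2\tau)t_1\le(1+3\eps)L/\mu .
\]
Our bound for each block depends only on its own word, so the sum of the bounds for the terms of \eqref{words} factorizes. With $t=Nt_1$, \eqref{press} and \eqref{block} give
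\[
\|\T_0^N\|\le(Ch^{-k\theta})^{N/\tau}\exp\big((\HH+\eps)t'+(\PP+2\eps)(t-t')\big).
\]
Since $N/\tau\le T_0/(\eta t_1)$, the first factor is at most $h^{-\eps}$ when $\theta$ and $h$ are small. Since $\HH\ge\PP$, the exponent in the second factor is at most
\[
(\HH-\PP)L/\mu+\PP t+C'\eps L,
\]
where $C'$ depends only on $\HH$, $\PP$, $\mu$ and $T_0$. By \eqref{T0}, the theorem follows after renaming $\eps$. \qed

\section{Proof of Theorem \ref{t:sets} and Part (i) of the Main Theorem}\label{s:main}

The constant $\pi$ comes from the next lemma. It is related to the theorem of Haagerup and de la Harpe \cite{HH} that a contraction $B$ with $B^N=0$ has numerical radius at most $\cos(\pi/(N+1))$. The point here is to obtain the factor $\sqrt N$, rather than $N$, in the last term.

\begin{lemma}\label{l:abs}
For each $\eps>0$ there are $\eta_0,N_0,C>0$ with the following property. Let $U$ be a unitary operator on a Hilbert space and let $0\le\chi\le I$. If $N\ge N_0$ and $\|(U\chi)^N\|\le\eta_0$, then for all $u$
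\[
\|u\|\le(1+\eps)\frac N\pi\|Uu-u\|+C\sqrt N\,\|(I-\chi)^{1/2}u\| .
\]
\end{lemma}

\begin{proof}
Put $B=U\chi$, $D=(I-\chi^2)^{1/2}$, $e=Uu-u$ and $b=\|(I-\chi)^{1/2}u\|$. For every $v$ and $l$,
\begin{equation}\label{tele}
\sum_{0\le j<l}\|DB^jv\|^2=\|v\|^2-\|B^lv\|^2 .
\end{equation}
Let $q=(I+\chi)^{-1}Du$, so that $Dq=(I-\chi)u$ and $\|q\|\le b$. Define
\[
y_0=0,\qquad y_{j+1}=U(\chi y_j+Dq),\qquad g_j=Dy_j-\chi q .
\]
Then $\|y_{j+1}\|^2+\|g_j\|^2=\|y_j\|^2+\|q\|^2$, and hence
\begin{equation}\label{gj}
\sum_{0\le j<l}\|g_j\|^2\le lb^2 .
\end{equation}

The vectors $u_j=B^ju+y_j$ satisfy $u_{j+1}=Bu_j+UDq$, with $u_0=u$ and $u_1=Uu$. Thus $u_{j+1}-u_j=B^je$. Set
\[
f_j=Du_j-\chi q=DB^ju+g_j .
\]
Then $f_0=q$, and \eqref{tele} gives $\sum_j\|f_{j+1}-f_j\|^2\le\|e\|^2$.

Let $l=\lceil\eps N\rceil$. By \eqref{tele} and \eqref{gj}, there is an index $N'\in[N,N+l)$ with
\[
\|f_{N'}\|\le l^{-1/2}\big(\eta_0\|u\|+\sqrt{N+l}\;b\big).
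\]
Subtract from $(f_j)_{0\le j\le N'}$ the affine sequence with the same endpoints. This does not increase the sum of the squared increments. The lowest Dirichlet eigenvalue of the second difference operator on $\{0,\dots,N'\}$ is $4\sin^2(\pi/2N')$, so
\[
\Big(\sum_{j<N}\|f_j\|^2\Big)^{1/2}\le\frac{\|e\|}{2\sin(\pi/2N')}+\sqrt N\big(\|f_0\|+\|f_{N'}\|\big).
\]
By \eqref{tele} and \eqref{gj}, the left side is at least $(1-\eta_0^2)^{1/2}\|u\|-\sqrt Nb$. For large $N$ we conclude that
\[
\big((1-\eta_0^2)^{1/2}-\eps^{-1/2}\eta_0\big)\|u\|\le(1+2\eps)\frac N\pi\|e\|+C_\eps\sqrt N\,b .
\]
Take $\eta_0=\eps^{3/2}$ and rename $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sets}]
Let $N=\lceil(1+\eps)L/(\lambda_Kt_1)\rceil$. Theorem \ref{t:decay}, applied with a sufficiently small error exponent, gives $\|(U\chi)^N\|=o(1)$. Apply Lemma \ref{l:abs} to the unitary operator $e^{it_1z/h}U$. The spectral theorem gives
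\[
\|e^{it_1z/h}Uu-u\|\le t_1h^{-1}\|(P-z)u\|,
\]
and (P2) gives
\[
\|(I-\chi)^{1/2}u\|\le\|(I-A)u\|+\O(h^{1/2})\|u\| .
\]
The resulting term $\O(\sqrt{hL})\|u\|$ is absorbed into the left side. The case of zero entropy follows since then $\PP\le-k\mu/2<0$.
\end{proof}

\begin{proof}[Proof of part (i) of the Main Theorem]
The eigenvalues of $d\Phi_{T_\gamma}$ on $\gamma$ are those of $dS(0)$, together with $1$ counted twice. Let $E^u$ and $E^s$ be the real invariant subspaces belonging to the eigenvalues of modulus $e^{\lambda T_\gamma}$ and $e^{-\lambda T_\gamma}$. Let $E^c$ belong to all the other eigenvalues. Then \eqref{PH} holds for every $\mu<\lambda$, and $\HH=0$. Apply Theorem \ref{t:sets} with $\mu$ close to $\lambda$.
\end{proof}

To deduce \eqref{lap}, let $K$ be the union of the two oriented lifts of $\gamma$, and let $A$ have symbol $1$ near $K$. If $Y$ is small, then by compactness every unit covector outside the interior of $\{\sigma(A)=1\}$ generates a geodesic which leaves $\overline Y$ within unit time. The standard elliptic and propagation estimates give $\|(I-A)u\|\le C\|u\|_{L^2(X\setminus Y)}+\O(h)$. Now apply Theorem \ref{t:sets}.

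\section{Quasimodes}\label{s:quasi}

Here $K=\gamma$ and $\lambda\ge0$. Fix a small $\eps>0$. Take $t_1$ so large that $\|d\Phi^{\pm1}\|<e^\Lambda$ on $\gamma$, where $\Lambda=(\lambda+\eps)t_1$, and construct $F$ as in \S\ref{s:F}. Let $\V$ be a closed tube about $\gamma$, so thin that this bound holds on $\V$ and $\Phi_t(\V)\subset\U$ for $|t|\le t_1$.

Choose a smooth function $\psi$ with values in $[0,1]$, supported in the interior of $\V$ and equal to $1$ on a tube $\{d(\cdot,\gamma)\le\varrho_1\}$. Put
\[
n_*=\lfloor(\tfrac12-\eps)L/\Lambda\rfloor,\qquad \Gamma_j=\{\rho:\Phi^i\rho\in\supp\psi\text{ for }|i|\le j\}.
\]
We now use $r=h^{1/2-\eps/2}$ in the definition of $\T_0$, so that $re^{\Lambda n_*}=o(1)$.

\begin{lemma}\label{l:stay}
For $|i|\le j\le n_*$ there are operators $E_i$ with $\|E_i\|\le2$ such that
\[
U^i\W^*\one_{\Gamma_j}=\W^*\one_\V E_i+\O(Lh).
\]
\end{lemma}

\begin{proof}
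For $i\ge0$ let $E_i=\T_0^i\one_{\Gamma_j}$. By induction its range is supported within $Cre^{\Lambda i}=o(1)$ of $\Phi^i(\Gamma_j)\subset\supp\psi$, hence over $\V$. By (P3),
\[
U\W^*E_i=\chi U\W^*E_i+\O(h)=\W^*E_{i+1}+\O(h).
\]
For $i<0$ use $\T_0^*$ in place of $\T_0$.
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
We average in time with a cosine weight, as in \cite{VS,EN}. We avoid computing the norm of the result by also averaging in energy, an idea close to that of Bony--Burq--Ramond \cite{BBR}.

Near a point of $\gamma$ take symplectic coordinates in which $p=\xi_1$ and $\gamma=\{x_2=\dots=x_n=0,\ \xi=0\}$. Let $T$ be an FIO quantizing them, elliptic at the origin. Let $\varphi$ be the normalization of $T(\vartheta(x_1)\varphi_0(x_2,\dots,x_n))$, where $\vartheta$ is a fixed bump function of small support. Egorov's theorem gives $\|P\varphi\|=\O(h)$. By Lemma \ref{l:ker}, $\W\varphi$ is $\O(h^\infty)$ outside the $Cr$-neighbourhood of $\gamma$, and this neighbourhood lies in $\Gamma_{n_*}$. Hence $\varphi=\W^*\one_{\Gamma_{n_*}}\W\varphi+\O(h)$.

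Take $\V$ so thin that the symbol of $A$ is $1$ near $\Phi_t(\V)$ for $|t|\le t_1$. Lemma \ref{l:stay} and (P3) give
\[
(I-A)U(t)\varphi=\O(Lh),\qquad|t|\le t_*:=n_*t_1 .
\]
Define
\[
u_z=\int_{-t_*}^{t_*}\cos\Big(\frac{\pi t}{2t_*}\Big)e^{itz/h}U(t)\varphi\,dt,
\]
and let $\|\cdot\|_*$ be the norm of $L^2(\R_z;L^2(X))$. Integration by parts and Plancherel's theorem give
\begin{gather*}
\|(P-z)u_z\|_*=\frac{\pi h}{2t_*}\|u_z\|_*,\qquad\|Pu_z\|_*=\|P\varphi\|\,\|u_z\|_*,\\
\|(I-A)u_z\|_*\le CLh\|u_z\|_* .
\end{gather*}
The first two identities imply $\|zu_z\|_*\le C_1h\|u_z\|_*$. For small $h$, the inequality
\[
\Big(\frac{2t_*}{\pi h}\Big)^2\|(P-z)u_z\|^2+\eps\Big(\frac z{C_1h}\Big)^2\|u_z\|^2+\frac1h\|(I-A)u_z\|^2<(1+2\eps)\|u_z\|^2
\]
therefore holds after integration in $z$. So it holds for some $z$, and then $u_z\ne0$. Since $2t_*=(1-2\eps+o(1))L/(\lambda+\eps)$, the normalization of $u_z$ has the required properties after renaming $\eps$.
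\end{proof}

\section{An Application: Mass in Shrinking Tubes}\label{s:tube}

We prove Theorem \ref{t:tube}, keeping the notation of \S\ref{s:quasi}. Replacing $P$ by $P-z$ only multiplies $U$ by a unimodular constant. So we may assume that $e=Uu-u$ satisfies $\|e\|=o(1/L)$. By Theorem \ref{t:decay} we may choose $t_1$ and $F$ so that
\begin{equation}\label{BN}
\|B^N\|=o(1),\qquad B=U\chi,\qquad N=\lceil(1+\eps)L/(\lambda t_1)\rceil .
\end{equation}
In this section, constants $C$ depend only on $\lambda$. The $\O(\cdot)$ and $o(\cdot)$ terms may depend on all choices.

Let $\Op^+(f)=\W^*f\W$ and $\nu_v(f)=\langle\Op^+(f)v,v\rangle$. Then $\nu=\nu_u$ is a positive measure of mass at most $1$. If $f$ is supported in $\V$, then (P3) gives $f\W U=f\T\W+\O(h\|f\|_\infty)$. Schur's test and \eqref{kernel} give $f\T=\T(f\circ\Phi)+\O(h^{1/2}\|f\|_{C^1})$. Using (P3) once more, and arguing similarly for $U^{-1}$, we get
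\begin{equation}\label{lip}
U^{\mp1}\Op^+(f)U^{\pm1}=\Op^+(f\circ\Phi^{\pm1})+\O(h^{1/2}\|f\|_{C^1}).
\end{equation}
Put $\psi_i=\psi\circ\Phi^i$ and $G_j=\prod_{|i|\le j}\psi_i$. A product of the $\psi_i$ over an interval of indices which contains $0$ and lies in $[-n_*,n_*]$ has $C^1$ norm $\O(e^{\Lambda n_*})$. For such products the error in \eqref{lip} is $\O(h^\eps)$.

\subsection{Step 1: Monotonicity}
Let $d_j=\nu(G_j-G_{j+1})\ge0$. We claim that
\begin{equation}\label{mono}
\sqrt{d_j}\le\sqrt{d_i}+o(L^{-1/2}),\qquad\text{uniformly for }0\le i\le j<n_* .
\end{equation}
Write $G_j-G_{j+1}=G_j^++G_j^-$, where
\[
G_j^+=G_j(1-\psi_{j+1}),\qquad G_j^-=G_j\psi_{j+1}(1-\psi_{-j-1}).
\]
Then $G^\pm_{j+1}\le G^\pm_j\circ\Phi^{\pm1}$. For $f\ge0$ the map $v\mapsto\nu_v(f)^{1/2}$ is a seminorm, so \eqref{lip} gives
\[
\nu(G_{j+1}^+)^{1/2}\le\nu(G_j^+)^{1/2}+\nu_e(G_j^+)^{1/2}+\O(h^{\eps/2}).
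\]
Since $\sum_jG_j^+\le1$, we have $\sum_{j<n_*}\nu_e(G_j^+)^{1/2}\le\sqrt{n_*}\,\|e\|=o(L^{-1/2})$. The same argument applies to $G_j^-$, with $U^{-1}u-u$ in place of $e$. This proves \eqref{mono}.

\subsection{Step 2: The innermost region}
We claim that
\begin{equation}\label{inner}
\nu(G_{n_*})\le C\sqrt\eps+o(1).
\end{equation}
Let $n'=\lfloor(1-\eps)n_*\rfloor$. Let $G$ be the average of the $G_j$ over $n'<j<n_*$, and put $v=\Op^+(G)u$. As $G$ is supported in $\Gamma_{n'}$, Lemma \ref{l:stay} and (P3) give $(I-\chi)U^iv=\O(Lh)$ for $|i|\le n'$. With $l=N-2n'\le C\eps n_*$, it follows from \eqref{BN} that
\[
\langle B^lv,v\rangle=\langle B^NU^{-n'}v,U^{n'}v\rangle+o(1)=o(1).
\]
Also $\|B^lv-v\|\le l\|Bv-v\|\le l\|Uv-v\|+o(1)$. Hence
\[
\|v\|\le l\|Uv-v\|+o(1).
\]

Both $G_j$ and $G_j\circ\Phi^{-1}$ lie between $G_{j+1}$ and $G_{j-1}$. Therefore
\[
|G\circ\Phi^{-1}-G|\le\frac{C}{\eps n_*}(G_{n'}-G_{n_*}).
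\]
Using \eqref{lip} and $\|\Op^+(f)u\|^2\le\nu(f^2)$, we obtain
\[
\|Uv-v\|\le\frac C{\eps n_*}\Big(\sum_{n'\le j<n_*}d_j\Big)^{1/2}+o(1/L).
\]
Some $i<n'$ has $d_i\le1/n'$, so by \eqref{mono} the last sum is at most $C\eps+o(1)$. Since $\nu(G_{n_*})\le\langle v,u\rangle\le\|v\|$, this proves \eqref{inner}.

\subsection{Step 3: Conclusion}
Let $b=\min(n_*,\lfloor\Lambda^{-1}\log(\varrho_1/\varrho)\rfloor)$, so that $G_b=1$ on $\supp a$. If $\varrho_0$ is small, then
\[
b\ge1,\qquad \frac b{n_*}\ge(2-\eps)\frac{\log(1/\varrho)}L .
\]
Put $\mathfrak m=1-\nu(G_b)$. Since $\sum_{j<b}d_j\le\mathfrak m$, some $i<b$ has $d_i\le\mathfrak m/b$. By \eqref{mono} and \eqref{inner},
\[
1=\mathfrak m+\sum_{b\le j<n_*}d_j+\nu(G_{n_*})\le\Big(\sqrt{n_*\mathfrak m/b}+o(1)\Big)^2+C\sqrt\eps+o(1).
\]
Thus $\mathfrak m\ge(1-C\sqrt\eps)\,b/n_*$ for small $h$. Finally, the Weyl and anti-Wick quantizations of a symbol in $S_\delta$ differ by $\O(h^{1-2\delta})$, and $\chi_0=1$ on $\supp a$. So
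\[
\operatorname{Re}\langle(I-\Op_h(a))u,u\rangle=1-\nu(a)+\O(h^{1-2\delta})\ge\mathfrak m-\O(h^{1-2\delta}).
\]
The theorem follows after renaming $\eps$. \qed

\section{Manifolds with Boundary}\label{s:bdry}

Now let $X$ have smooth boundary and interior $X^\circ$. Let $P=-h^2\Delta_g+V$, with $V$ real and smooth, and with Dirichlet or Neumann boundary conditions. Let $K$ be a compact invariant set of the broken flow, all of whose reflections are transversal. Near $K$, identify each incoming boundary covector with its reflection. Charts transported from the interior by the flow make the result a smooth symplectic manifold, on which $\Phi_t$ is a smooth Hamiltonian flow. The quantities $\lambda$, $\mu$, $\HH$ and $\PP$ refer to this flow.

We use the following standard consequence of the reflected WKB construction; see \cite{GM} for the wave equation and \cite[\S4]{Ch2} for the semiclassical setting. Let $B,B'$ be pseudodifferential operators compactly microlocalized in $T^*X^\circ$. Suppose the trajectories from $\WF(B)$ reflect only transversally between times $0$ and $t$. Then $B'U(t)B$ is an FIO associated to $\Phi_t$. If in addition $\Phi_t(\WF(B))\subset T^*X^\circ$ and $B'=I$ microlocally near this set, then $(I-B')U(t)B=\O(h^\infty)$.

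By a \emph{cutoff} we mean a finite sum
\[
A=\sum_iU(-s_i)B_iU(s_i),
\]
where the $s_i$ are small and the $B_i$ are compactly microlocalized in $T^*X^\circ$ near $K$. Its principal symbol is $a=\sum_i\sigma(B_i)\circ\Phi_{s_i}$. We say that it is supported in $\U$ if $\Phi_{-s_i}(\WF(B_i))\subset\U$ for every $i$. Away from the boundary these are ordinary pseudodifferential operators.

\begin{main-theorem'}
In this setting the Main Theorem and Theorem \ref{t:sets} hold, with the same leading constants, when $A$ is a cutoff in the sense just defined.
\end{main-theorem'}

\begin{proof}
Cut off $p$ outside a fixed neighbourhood of $K$, so that the classical flow is complete. This does not affect any of the trajectories used above. In \S\ref{s:F} take charts $\kappa_a=\kappa_a^\circ\circ\Phi_{s_a}$, where $\kappa_a^\circ$ is an interior chart. Take $F_a=F_a^\circ U(s_a)$, where $F_a^\circ$ is built from $\kappa_a^\circ$ and $f_a\circ\Phi_{-s_a}$. The proofs in \S\S\ref{s:model}--\ref{s:quasi} used only $\|F\|\le1$, the microlocalization of the $F_a$, properties (P1)--(P3), and an initial state $\varphi$, which we can place in the interior.

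Property (P1) follows from the result just quoted. Together with Egorov's theorem, that result also shows that for a cutoff $A$, and an interior operator $B$ microlocalized sufficiently near $K$,
\[
AU(-s)B=U(-s)\Op_h\big((a\circ\Phi_{-s})\,\sigma(B)\big)+\O(h).
\]
The operator $\chi=F^*F$ is a cutoff with symbol $\chi_0$, so this identity gives (P2) and (P3). It also gives $\chi F^*=F^*\Op'(\chi_0)+\O(h)$. Hence $\|F\|^3\le(1+Ch)\|F\|+Ch$, which implies $\|F\|\le1+\O(h)$. We can therefore normalize $F$ as before.
\end{proof}

\end{document}
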